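# A short proof of the flux conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalonde, McDuff and Polterovich proved that the flux group of a closed symplectic manifold is discrete in three cases, by three different arguments. Ono proved it in general by developing Floer–Novikov theory. We give one short proof for all closed symplectic manifolds, using only the ordinary Hamiltonian Floer complex. A small nonzero flux would force the Floer differential to have too large a rank, and a single minor detects this.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold. The *flux* of a symplectic isotopy generated by vector fields $Z_t$ is
$$\int_0^1[\omega(\cdot,Z_t)]\,dt\in H^1(M;\mathbb R).$$
It depends only on the homotopy class of the isotopy with fixed ends [Ba]. The fluxes of loops form the *flux group* $\Gamma$.

**Theorem.** *For every closed symplectic manifold, $\Gamma$ is discrete.*

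This is the $C^1$ flux conjecture. It is equivalent to the statement that $\mathrm{Ham}(M,\omega)$ is $C^1$-closed in $\mathrm{Symp}(M,\omega)$.

### Previous results

Banyaga [Ba] observed that $\Gamma$ is discrete for Kähler manifolds. The main theorem of Lalonde, McDuff and Polterovich [LMP, Theorem 1.6] gives discreteness in each of these cases:

1. $\omega(\pi_2(M))$ is discrete;
2. the minimal spherical Chern number is zero or at least $\dim M$;
3. $\dim M=4$ and $\pi_1(M)$ acts trivially on $\pi_2(M)$.

They first use the solution of the Arnold conjecture on general closed manifolds to reduce to loops with contractible orbits. Case 1 then follows quickly. Case 2 needs graded Floer homology, a comparison of Conley–Zehnder indices, and small Morse one-forms without local extrema. These forms come from a theorem of Levitt, or from a genericity theorem for harmonic forms. Case 3 needs a separate argument on the universal cover.

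Ono [On] proved the full theorem. His proof uses Floer–Novikov cohomology of non-Hamiltonian isotopies on general closed manifolds, extending [LO]. It also uses variants of that theory which allow different fluxes to be compared, and a computation in terms of Novikov cohomology.

### What is new

The statement is Ono's, and the contribution here is a simpler proof. We show that no homology of a non-Hamiltonian isotopy has to be defined, proved invariant or computed. It suffices to find one nonzero minor of an ordinary Hamiltonian Floer differential, and this minor is visible at energies where all Floer cylinders are gradient lines.

In particular, cases 1–3 of [LMP] follow together, as does their Theorem 1.5 on torus actions. We use no lemma of [LMP] or [On], no case distinction, no Chern numbers, and no theorem on removing zeros of one-forms.

The one deep input is that Hamiltonian Floer homology has the rank of ordinary homology. Both earlier proofs also rest on this theory, which says nothing about flux. Its general case requires virtual techniques, but every moduli space that we count is transversely cut out.

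Several ideas are borrowed. Comparing the flow of a small closed form with a Hamiltonian path having the same endpoint comes from [LMP]. The source of the contradiction, that a nonzero class has no Novikov homology in degree zero, is also used in [On]. Transporting Floer's equation by a loop is due to Seidel [Se]. Isolating the low-energy part of a Floer differential goes back to Oh [Oh] and Chekanov [Ch].

## 2. Two ingredients

We may assume that $M$ is connected. Put $S^1=\mathbb R/\mathbb Z$ and $b=\dim H_*(M;\mathbb C)$. Let
$$\Lambda=\Big\{\sum_i c_iT^{e_i} : c_i\in\mathbb C,\ e_i\in\mathbb R,\ e_i\to+\infty\Big\}$$
be the Novikov field, and let $\Lambda_0$ be the subring of series with nonnegative exponents.

### 2.1. The Hamiltonian Floer complex

Let $H:S^1\times M\to\mathbb R$ be a Hamiltonian, with vector field given by $\omega(\cdot,X_{H_t})=dH_t$. Assume that its 1-periodic orbits are nondegenerate, and let $P$ be the set of contractible ones. Let $(J_t)_{t\in S^1}$ be compatible almost complex structures.

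A *cylinder* from an orbit $x$ to an orbit $y$ is a solution $v:\mathbb R\times S^1\to M$ of
$$\partial_sv+J_t(\partial_tv-X_{H_t})=0 \tag{1}$$
with finite energy $E(v)=\iint|\partial_sv|^2_{J_t}$, which tends to $x$ as $s\to-\infty$ and to $y$ as $s\to+\infty$. It is *regular* if its linearized operator $D_v$ is onto. Its *index* is the index of $D_v$.

A regular cylinder of index one has a sign $\epsilon(v)$, defined in the usual way [FH]. A *cap* for $x$ is a Cauchy–Riemann operator $D_x$ on a bundle over a plane with a cylindrical end, asymptotic there to the linearized equation at $x$. The determinant lines of different caps have canonically corresponding orientations, because complex-linear operators on spheres are canonically oriented. Choose an orientation for each $x$. The glued operator $D_v\#D_y$ is a cap for $x$. This orients $\ker D_v=\mathbb R\,\partial_sv$ and so gives the sign. The recipe involves only the bundles and their operators.

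**Floer's theorem.** *Let $\hbar>0$. Suppose that every nonconstant $J_t$-holomorphic sphere has area at least $\hbar$, and that every cylinder of energy less than $\hbar$ is regular. Then there is a $P\times P$ matrix $F$ over $\Lambda_0$, the Floer differential, such that*
$$|P|-2\operatorname{rank}_\Lambda F=b \tag{2}$$
*and*
$$F_{yx}\equiv\sum_v\epsilon(v)\,T^{E(v)}\pmod{T^\hbar\Lambda_0}. \tag{3}$$
*The sum is over the index-one cylinders from $x$ to $y$ of energy less than $\hbar$, modulo translation in $s$.*

Equation (2) says that Floer homology has dimension $b$. It is due to Floer [Fl] and Hofer–Salamon [HS] under monotonicity assumptions, and to Fukaya–Ono [FO] and Liu–Tian [LT] in general. For time-dependent $J_t$ and Novikov field coefficients, see [FOOO, Part 1]. The weights $T^{E(v)}$ are obtained by rescaling each generator by its action.

Equation (3) is part of the definition of the differential. Under the hypotheses, index-one cylinders of energy less than $\hbar$ can neither bubble nor break. Their compactified moduli spaces therefore consist of regular points, which are counted with their signs.

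### 2.2. Small forms and low energy

Fix a compatible almost complex structure $J$ and the metric $\omega(\cdot,J\cdot)$. For a closed one-form $\lambda$, let $Y$ be its metric dual and put $X=JY$. Then $\omega(\cdot,X)=\lambda$, so the flow $\psi_t$ of $X$ is symplectic. Floer's equation for $(X,J)$ reads
$$\partial_su+J\partial_tu+Y(u)=0. \tag{4}$$
We use the terminology of §2.1 for its solutions.

**Lemma.** *There are $\hbar>0$ and a $C^\infty$-open neighbourhood $\mathcal U$ of $0$ in the space of closed one-forms with the following properties. Every nonconstant $J$-holomorphic sphere has area at least $\hbar$. If $\lambda\in\mathcal U$ has nondegenerate zeros, then:*

*(a) The 1-periodic orbits of $X$ are the constant orbits at the zeros of $\lambda$, and they are nondegenerate.*

*(b) Every cylinder for (4) of energy less than $\hbar$ is independent of $t$, and so is a flow line of $-Y$.*

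*(c) For a flow line of $-Y$ joining two zeros, the index, regularity and sign are the same in Floer theory as in Morse theory.*

Statements of this kind are classical [Fl, SZ, HS, LO]. We include a proof in §4.

## 3. Proof of the theorem

### Step 1. A representative for each small class

Choose a Morse function $f$ with exactly one local minimum, and let $N$ be its number of critical points. Choose a compatible $J$ for which the gradient of $f$ is Morse–Smale; a generic $J$ will do [SZ, §8]. Take $\hbar$ and $\mathcal U$ from the Lemma. Multiplying $f$ by a small positive constant, we arrange that
$$df\in\mathcal U,\qquad 2(\max f-\min f)<\hbar/N.$$

Closed forms are locally exact. Hence we can represent the classes $a\in H^1(M;\mathbb R)$ by closed forms $\eta_a$ that depend linearly on $a$ and vanish on a fixed neighbourhood of $\operatorname{Crit}f$. Put $\lambda=df+\eta_a$, and define $Y$, $X$, $\psi_t$ as in §2.2. The Morse–Smale condition is open [Pa]. So for all $a$ in some neighbourhood $V$ of $0$,
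$$\lambda\in\mathcal U,\qquad |\eta_a|\le\tfrac13|df|\ \text{ pointwise},\qquad Y\text{ is Morse–Smale}.$$
We will show that $\Gamma\cap V=\{0\}$. Fix a nonzero $a\in V$.

The zeros of $\lambda$ are the critical points of $f$, and $\lambda=df$ near them. Since $|\eta_a|\le\frac12|\lambda|$, we have $df(Y)\ge\frac12|Y|^2$. Thus $Y$ is gradient-like for $f$, and every flow line $\gamma$ of $-Y$ satisfies
$$E(\gamma)=\int_{\mathbb R}|Y(\gamma)|^2\,ds=-\int_\gamma\lambda\ \le\ 2(\max f-\min f)\ <\ \hbar/N. \tag{5}$$

### Step 2. Energy weights raise the rank of the Morse differential

Define an $N\times N$ matrix $B$, indexed by $\operatorname{Crit}f$, as follows. If $\operatorname{ind}x=\operatorname{ind}y+1$, put
$$B_{yx}=\sum_\gamma\epsilon(\gamma)\,T^{E(\gamma)},$$
summing over the finitely many flow lines of $-Y$ from $x$ to $y$, with their Morse signs. All other entries are zero.

Setting $T=1$ gives the Morse differential $B(1)$ of $f$, whose homology is $H_*(M;\mathbb C)$. Its rank $r$ therefore satisfies
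$$N-2r=b. \tag{6}$$
We claim that
$$\operatorname{rank}_\Lambda B\ge r+1. \tag{7}$$

Let $B_k$ be the block of $B$ from index $k$ to index $k-1$. The ranks of $B$ and $B(1)$ are the sums of the ranks of their blocks. A minor that is nonzero at $T=1$ is nonzero, so $\operatorname{rank}B_k\ge\operatorname{rank}B_k(1)$ for every $k$. It remains to make one of these inequalities strict.

From each critical point $x$ of index one, two flow lines $\gamma_x^\pm$ run to the unique minimum, with opposite signs. The entries of $B_1$ are thus
$$\pm\big(T^{E(\gamma_x^+)}-T^{E(\gamma_x^-)}\big),$$
and $B_1(1)=0$. The loops $\gamma_x^+-\gamma_x^-$ generate $H_1(M;\mathbb R)$. Since $a\ne0$, for some $x$ we have
$$E(\gamma_x^+)-E(\gamma_x^-)=-\langle a,\gamma_x^+-\gamma_x^-\rangle\ne0.$$
Hence $B_1\ne0$, which proves (7).

### Step 3. If $a\in\Gamma$, then $B$ is the low-energy part of a Hamiltonian Floer differential

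Suppose that $a\in\Gamma$. Choose a smooth loop $(g_t)_{t\in S^1}$ of symplectomorphisms with $g_0=\mathrm{id}$ and flux $-a$. Let $Z_t$ generate it, and put $a_t=[\omega(\cdot,Z_t)]$.

We may assume that $a_t=-a$ for all $t$. Indeed, let $\theta^c$ be the time-one map of the symplectic flow defined by $\eta_c$, and put $c(t)=-\int_0^t(a+a_\tau)\,d\tau$. The function $c$ is periodic. By homotopy invariance, the flux of the loop $\theta^{c(t)}$ up to time $t$ is $c(t)$. Classes of generators add under composition, so $\theta^{c(t)}g_t$ has the required property.

The isotopy $g_t\psi_t$ is generated by the periodic vector field $Z_t+(g_t)_*X$, whose class is $-a+a=0$. This field is therefore $X_{H_t}$ for some $H:S^1\times M\to\mathbb R$. By part (a) of the Lemma, the 1-periodic orbits of $H$ are the $N$ loops
$$t\mapsto g_t(x),\qquad x\in\operatorname{Crit}f,$$
and they are nondegenerate.

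Put $J_t=(g_t)_*J$. For $v(s,t)=g_t(u(s,t))$, the chain rule gives
$$\partial_sv+J_t(\partial_tv-X_{H_t})=dg_t\big(\partial_su+J\partial_tu+Y(u)\big).$$
Thus $u\mapsto v$ is a bijection from the cylinders for (4) to those for (1). The bundle map $dg_t:u^*TM\to v^*TM$ is unitary and conjugates the linearized operators. Hence the bijection preserves energy, index and regularity. It also preserves signs, once we transport the oriented caps by $dg_t$. Likewise, $g_t$ identifies $J$-spheres with $J_t$-spheres and preserves their areas.

The hypotheses of Floer's theorem now follow from the Lemma and the Morse–Smale property. They hold *with the $\hbar$ fixed in Step 1*, however complicated the loop $g_t$ is.

The orbits $g_t(x)$ are freely homotopic to each other, because $M$ is connected. By (2), $P$ is not empty. So all $N$ orbits are contractible, and we identify $P$ with $\operatorname{Crit}f$. By (5) and part (b) of the Lemma, the cylinders of energy less than $\hbar$ correspond exactly to the flow lines of $-Y$. Part (c) and (3) now give
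$$F\equiv B\pmod{T^\hbar\Lambda_0}. \tag{8}$$

### Step 4. One minor

By (7), $B$ has a nonzero minor of size $r+1\le N$. By (5), every exponent in $B$ is less than $\hbar/N$. Every exponent in this minor is therefore less than $\hbar$, so the minor is nonzero modulo $T^\hbar\Lambda_0$. By (8), the corresponding minor of $F$ is nonzero. Hence
$$\operatorname{rank}_\Lambda F\ge r+1.$$
But (2) and (6) give $\operatorname{rank}_\Lambda F=r$. This contradiction shows that $\Gamma\cap V=\{0\}$, so $\Gamma$ is discrete. $\qquad\blacksquare$

## 4. Proof of the Lemma

Fix a connection $\nabla$ preserving $J$ and the metric, with torsion $\tau$ and curvature $R$. Constants $C$ depend only on these data. Let $\delta>0$ be small in terms of the same data.

By Gromov compactness, nonconstant $J$-spheres have area bounded away from zero. Take $\hbar$ below this bound. Shrinking $\hbar$ and $\mathcal U$, we may assume that
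$$\|Y\|_{C^1}\le\delta,\qquad \sup|du|\le\delta\ \text{ for every solution of (4) with }E(u)<\hbar. \tag{9}$$
If the second bound could not be arranged, there would be solutions $u_k$ with $Y_k\to0$ in $C^\infty$, with $E(u_k)\to0$ and, after translation, with $|du_k(0,0)|>\delta$. No sphere can bubble off, since the energy tends to zero. So a subsequence converges in $C^\infty_{\rm loc}$ to a $J$-holomorphic map with $\partial_su=0$. This map is constant, a contradiction.

We also use that every loop $x:S^1\to M$ with $|\dot x|\le\delta$ satisfies
$$\int_{S^1}|\dot x|^2\le\int_{S^1}|\nabla_t\dot x|^2. \tag{10}$$
To see this, work in normal coordinates at $x(0)$. There $\dot x$ has mean zero, so $2\pi\|\dot x\|_{L^2}\le\|\ddot x\|_{L^2}$ in the Euclidean norm. Along the loop the metric is nearly Euclidean, and $|\ddot x-\nabla_t\dot x|\le C\delta|\dot x|$. This gives (10) for small $\delta$.

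**(a)** A 1-periodic orbit of $X=JY$ satisfies $|\dot x|\le\delta$ and $|\nabla_t\dot x|\le\delta|\dot x|$. By (10) it is constant. At a zero of $\lambda$ we have $d\psi_1=e^A$, where $A=J\nabla Y$ is invertible and has norm less than $2\pi$. So $1$ is not an eigenvalue of $d\psi_1$.

**(b)** Put $\xi=\partial_tu$. Differentiating (4) in $t$ gives
$$\nabla_s\xi+J\nabla_t\xi=\tau(\partial_su,\xi)-\nabla_\xi Y.$$
By (9), the right side has norm at most $C\delta|\xi|$. The ends of $u$ are nondegenerate constant orbits, so $\xi$ and its derivatives decay exponentially. Integration by parts gives, for $L^2$ norms on the cylinder,
$$\|\nabla_s\xi\|^2+\|\nabla_t\xi\|^2=\|\nabla_s\xi+J\nabla_t\xi\|^2+\iint\langle\xi,JR(\partial_su,\partial_tu)\xi\rangle\le C\delta^2\|\xi\|^2.$$
Applying (10) to each loop $u(s,\cdot)$ gives $\|\xi\|^2\le\|\nabla_t\xi\|^2$. Since $C\delta^2<1$, we conclude that $\xi=0$.

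**(c)** In a parallel unitary frame along a flow line, the linearization of (4) is
$$D=\partial_s+i\partial_t+S(s):W^{1,2}\to L^2,\qquad \sup|S|\le C\delta<2\pi.$$
It preserves the splitting into sections independent of $t$ and sections with mean zero in $t$.

On the first summand, $D$ is the operator $\partial_s+S(s)$ of Morse theory. On the second, $\partial_s+i\partial_t$ has Fourier multipliers $i\sigma-2\pi k$, with $\sigma\in\mathbb R$ and $k\in\mathbb Z\setminus\{0\}$. It is therefore invertible, and its inverse has norm at most $1/(2\pi)$ on $L^2$. So $D$ is invertible on the second summand. Thus $D$ has the same kernel and cokernel as the Morse operator, which proves the claims about index and regularity.

For the signs, build the cap at a zero $x$ from an operator of the same form, with $S$ interpolating linearly from the Hessian $\nabla Y(x)$ to $\delta I$. Close it off with a complex-linear cap. The complex-linear part is canonically oriented, and the mean-zero part is invertible. The remaining operator $\partial_s+S$ is onto, and its kernel is the negative eigenspace of the Hessian. So orienting $\det D_x$ amounts to orienting the unstable space of $-Y$ at $x$.

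Gluing a flow line to such a cap respects the splitting, and the mean-zero part stays invertible. The gluing rule of §2.1 thus reduces to the same rule for the operators $\partial_s+S$, which defines the Morse signs. $\qquad\blacksquare$
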